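# The sharp diffusion threshold θ = 1/4 for the deterministic and stochastic Camassa–Holm equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Orán, Pang and Tang proved that the stochastic Camassa–Holm equation with diffusion $\varepsilon\Lambda^{2\theta}$ and noise of linear growth has global classical solutions when $\theta>1/2$. We prove this for $\theta\ge1/4$ and show that $1/4$ is optimal: for every $0<\theta<1/4$, there are smooth solutions of the deterministic equation that break in finite time. For $\theta<1/5$, we prove wave breaking with probability arbitrarily close to one under position-dependent transport, multiplicative and additive noise. For $\theta\ge1/4$ and dominant damping, we also obtain uniform-in-time $H^s$ bounds and an evolution system of measures.

## 1. Introduction

### 1.1 Setting

Let $\mathbb K=\mathbb R$ or $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\Lambda=(-\partial_x^2)^{1/2}$. Write $\|\cdot\|_r$ and $\langle\cdot,\cdot\rangle_r$ for the norm and inner product of $H^r(\mathbb K)$, and $\langle x\rangle=(1+x^2)^{1/2}$. We study

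$$
du+\big[\varepsilon\Lambda^{2\theta}u+\lambda(t)u+uu_x+P_x\big]dt=\sum_kQ_ku\circ dB_k+\sum_kh_k(t,u)\,d\tilde B_k,\tag{1}
$$

where $P=(1-\partial_x^2)^{-1}(u^2+\tfrac12u_x^2)$. Here $\varepsilon\ge0$, $\theta\in(0,1]$, $0\le\lambda\in L^1_{\rm loc}(\mathbb R)$, and $B_k,\tilde B_k$ are independent Brownian motions. The hypotheses on the noise are those of [1, Theorem 2.2].

**(HQ)** $Q_k=\mathsf a_k\mathcal A_k+\mathsf b_k\mathcal B_k$ with $\mathsf a_k\mathsf b_k=0$. The $\mathcal A_k$ form a bounded family of real pseudo-differential operators of some order in $[0,1]$. The $\mathcal B_k$ form such a family of any nonnegative order, with $x$-independent symbols. The families $\mathcal A_k+\mathcal A_k^*$ and $\mathcal B_k+\mathcal B_k^*$ are bounded of order $0$. Finally, $(\mathsf b_k)\in\ell^2$, and either $(\mathsf a_k)\in\ell^2$ or the $\mathsf a_k$ are functions with $\sum_k\|\mathsf a_k\|_r<\infty$ for all $r$.

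**(Hh)** The $h_k$ are measurable, and $\sum_k\|h_k(t,u)\|_r^2\le c_r(1+\|u\|_r^2)$ for $r\ge1$. For $r>3/2$, the map $u\mapsto(h_k(t,u))_k\in\ell^2(H^r)$ is Lipschitz on bounded subsets of $H^r$, with constants locally square integrable in $t$.

Let $\gamma_0$ be the largest order of the families present in (HQ), and put $s_0=\frac32+\max\{2\gamma_0,1,2\theta\}$. Let $J_n$ be the Fourier multiplier $j(\xi/n)$, where $j$ is an even Schwartz function, $0\le j\le1$, and $j=1$ on $[-1,1]$. Put
$$\mathcal N_n(u)=\langle J_n(uu_x+P_x),J_nu\rangle_s .$$
We use the following results of [1], valid for $s>s_0$.

**(F1)** [1, Theorem 2.1]. Every $\mathcal F_0$-measurable $u_0\in H^s$ gives a unique maximal solution $u\in C([0,T^*);H^s)$. The time $T^*$ does not depend on $s$, and $\limsup_{t\uparrow T^*}\|u\|_{W^{1,\infty}}=\infty$ on $\{T^*<\infty\}$.

**(F2)** [1, Lemmas 3.4, 3.5]. We have $\langle uu_x+P_x,u\rangle_1=0$ and $|\mathcal N_n(u)|\le C\|u\|_{W^{1,\infty}}\|u\|_s^2$.

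**(F3)** [1, Lemmas 3.7, 3.8]. For $1\le r\le s$, $f\in H^s$ and all $n$,
$$
\sum_k\langle J_nQ_kf,J_nf\rangle_r^2\le C\|f\|_r^4,\qquad
\sum_k\big|\langle J_nQ_k^2f,J_nf\rangle_r+\|J_nQ_kf\|_r^2\big|\le\Xi_r\|f\|_r^2 .
$$

### 1.2 Previously known results

*Global existence.* Under (HQ) and (Hh), Alonso-Orán, Pang and Tang [1, Theorem 2.2] proved $T^*=\infty$ for $\varepsilon>0$ and $\theta>1/2$. The case $\theta=1$ is treated in [5] for gradient noise and in [2] for rough additive noise. Without noise, Gui and Liu [4] proved global well-posedness for $1/4\le\theta<1/2$.

*Long-time behaviour.* An evolution system of measures is constructed in [1, Theorem 2.3], under a Lyapunov condition designed for rapidly growing noise.

*Blow-up.* Gui and Liu [4] proved blow-up for $\theta=0$, where the diffusion is just damping. For $\varepsilon=0$, self-similar blow-up is constructed in [6, 7]. Also for $\varepsilon=0$, wave breaking with positive probability is known for constant-coefficient transport noise [3], linear multiplicative noise [11] and additive noise [12]. I know of no earlier blow-up result for (1) with $\varepsilon>0$ and $\theta>0$, even without noise.

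### 1.3 New results

**Theorem A.** Assume (HQ), (Hh), $\varepsilon>0$, $\frac14\le\theta\le1$ and $s>s_0$. Then $T^*=\infty$ almost surely for every $\mathcal F_0$-measurable $u_0\in H^s$.

If also $2\inf\lambda>\Xi_1+c_1$, there are $A,c,C>0$ such that $\Phi(u)=\log(1+\|u\|_s^2)+A\|u\|_1^2$ satisfies
$$\mathbb E[\Phi(u(t))\mid\mathcal F_0]\le \mathrm e^{-ct}\Phi(u_0)+C\qquad(t\ge0).$$

**Theorem B.** Under all the assumptions of Theorem A, including $2\inf\lambda>\Xi_1+c_1$, equation (1) on $\mathbb T$ has an evolution system of measures. That is, there are probability measures $(\mu_t)_{t\in\mathbb R}$ on $H^s$ with $\mathscr P^*_{t',t}\mu_{t'}=\mu_t$ for $t'\le t$, where $\mathscr P_{t',t}$ is the Markov propagator.

We say that a solution *breaks* if $T^*<\infty$ and
$$
\sup_{t<T^*}\|u(t)\|_1<\infty,\qquad\lim_{t\uparrow T^*}(T^*-t)\inf_xu_x(t,x)=-2 .
$$

**Theorem C.** Let $0<\theta<\frac14$, and let $\varepsilon\ge0$ and $\lambda$ be arbitrary. Let $h_k=0$ and $Q_k=\mathsf b_k\partial_x$ with $(\mathsf b_k)\in\ell^2$; this includes the deterministic equation. For every small $\delta>0$, there is a deterministic $u_0\in C_c^\infty(\mathbb K)$ whose solution almost surely breaks at a time $T^*\le4\delta$.

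**Theorem D.** Let $0<\theta<\frac15$, and let $\varepsilon\ge0$ and $\lambda$ be arbitrary. Consider finitely many noise terms
$$Q_k=\alpha_k(x)\partial_x+\tilde\alpha_k(x),\qquad h_k(u)=\phi_k(x)u+\tilde\phi_k(x),$$
with $\alpha_k',\tilde\alpha_k',\phi_k',\tilde\phi_k\in C_c^\infty(\mathbb K)$. There are explicit deterministic data $u_0^\delta\in C_c^\infty(\mathbb K)$, bounded in $H^1$, such that
$$\mathbb P(u\text{ breaks and }T^*\le4\delta)\to1\qquad\text{as }\delta\to0 .$$

Thus the global existence theorem of [1] holds for its whole noise class **if and only if $\theta\ge1/4$**. Theorem C also closes the deterministic gap $0<\theta<1/4$ between the two results of [4]. For $1/5\le\theta<1/4$, we make no blow-up claim for noises other than those of Theorem C.

The exponent $1/4$ is the one for which $\dot H^1$ is invariant under the scaling $u\mapsto l^{2\theta-1}u(l^{2\theta}t,lx)$. Below it, we choose a very flat, unstable inviscid profile, for which diffusion is a perturbation. This idea comes from Oh and Pasqualotto's work on the Burgers equation [10]; see also [9]. Our profiles solve the Hunter–Saxton equation, and the first of them ($n=2$ below) is the one used in [6, 7]. We control perturbations by a maximum principle and the classical Ważewski shooting argument.

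## 2. Proof of Theorem A

**Lemma 1.** For $u\in H^{s+1/4}$, uniformly in $n$,
$$|\mathcal N_n(u)|\le C\|u\|_{5/4}\|u\|_{s+1/4}\|u\|_s .$$

*Proof.* Let $\mathcal D=(1-\partial_x^2)^{1/2}$ and $\mathcal M=\mathcal D^sJ_n$. The symbol $m$ of $\mathcal M$ satisfies $|m|\le\langle\xi\rangle^s$ and $|m'|\le C\langle\xi\rangle^{s-1}$, uniformly in $n$. Hence the bilinear symbols of $[\mathcal M,u]u_x$ and $\mathcal MP_x$ are bounded by $C(\langle\xi_1\rangle^s\langle\xi_2\rangle+\langle\xi_1\rangle\langle\xi_2\rangle^s)$.

Let $u^\sharp$ have Fourier transform $|\hat u|$. Plancherel's theorem and $H^{1/4}\subset L^4$ give
$$
\|[\mathcal M,u]u_x\|_{L^2}+\|\mathcal MP_x\|_{L^2}\le C\|\mathcal Du^\sharp\|_{L^4}\|\mathcal D^su^\sharp\|_{L^4}\le C\|u\|_{5/4}\|u\|_{s+1/4}.
$$
The remaining term is $\int u\,(\mathcal Mu)_x\mathcal Mu=-\frac12\int u_x(\mathcal Mu)^2$. Its modulus is at most $\|u_x\|_{L^4}\|\mathcal Mu\|_{L^4}\|\mathcal Mu\|_{L^2}$. ∎

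By restricting to events in $\mathcal F_0$, we may assume that $\|u_0\|_s$ is bounded. For $R$ larger than this bound, let $T_R=\inf\{t:\|u(t)\|_s\ge R\}$.

For every $\theta$ and $\varepsilon$, Itô's formula, (F2), (F3) and (Hh) give
$$
d\|u\|_1^2+2\varepsilon\|\Lambda^\theta u\|_1^2dt\le\big[c_1+(\Xi_1+c_1-2\lambda)\|u\|_1^2\big]dt+dM.\tag{2}
$$
Since the logarithm is concave, they also give
$$
d\log(1+\|J_nu\|_s^2)\le\frac{-2\varepsilon\|\Lambda^\theta J_nu\|_s^2+2|\mathcal N_n(u)|+C(1+\|u\|_s^2)}{1+\|J_nu\|_s^2}\,dt+dM_n.\tag{3}
$$
Here $M$ and $M_n$, stopped at $T_R$, are martingales. Taking expectations in (3) and using (F2) and Fatou's lemma, we get
$$\mathbb E\int_0^{t\wedge T_R}\|u\|_{s+\theta}^2\,dt'<\infty.\tag{4}$$

Now bound $\mathcal N_n$ in (3) by Lemma 1. Since $\theta\ge1/4$,
$$2|\mathcal N_n(u)|\le\varepsilon\|u\|_{s+\theta}^2+C\|u\|_{1+\theta}^2\|u\|_s^2 .$$
Also $\|u\|_{r+\theta}^2\le\|u\|_r^2+\|\Lambda^\theta u\|_r^2$. The resulting bound on the drift in (3) therefore converges, as $n\to\infty$, to a quantity at most
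$$
-\varepsilon H+C_*\big(1+\|u\|_1^2+\|\Lambda^\theta u\|_1^2\big),\qquad H=\frac{\|u\|_{s+\theta}^2}{1+\|u\|_s^2}.
$$
By (4), the convergence is dominated on $[0,t\wedge T_R]$. Add $A$ times (2), with $A\ge C_*/(2\varepsilon)$. The limiting drift is then at most
$$
\Gamma=-\varepsilon H+C_*+Ac_1+\big(C_*+A(\Xi_1+c_1-2\lambda)\big)\|u\|_1^2 .
$$
In all cases, $\Gamma\le C-c\Phi(u)$ for some $c\in\mathbb R$.

If $2\inf\lambda>\Xi_1+c_1$, we can take $c>0$. To see this, enlarge $A$ so that the coefficient of $\|u\|_1^2$ is at most $-1$. Put $x=1+\|u\|_s^2$ and $a=\theta/(s+\theta-1)$. Interpolation gives
$$x\le(1+\|u\|_1^2)^a\,\big(x(1+H)\big)^{1-a}.$$
Hence $\log x\le\|u\|_1^2+\frac{1-a}aH$, which gives the claim.

Apply Itô's formula with the factor $\mathrm e^{ct}$, take conditional expectations, and let $n\to\infty$:
$$
\mathbb E\big[\mathrm e^{c(t\wedge T_R)}\Phi(u(t\wedge T_R))\mid\mathcal F_0\big]\le\Phi(u_0)+C\int_0^t\mathrm e^{ct'}dt'.\tag{5}
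$$
In particular,
$$\mathbb P(T_R\le t\mid\mathcal F_0)\le \frac{C_t(1+\Phi(u_0))}{\log(1+R^2)}.\tag{6}$$
Letting $R\to\infty$ gives $T^*=\infty$ almost surely. When $c>0$, Fatou's lemma in (5) gives the stated bound. ∎

## 3. Proof of Theorem B

The constants in Section 2 do not depend on the initial time. Fix $r\in(\frac32,\frac32+s-s_0)$. The closed balls $\mathfrak B_R$ of $H^s(\mathbb T)$ are compact in $H^r$, and the two norms generate the same Borel sets on $H^s$.

Let $u,u'$ be solutions starting at time $t'$, and let $S$ be the first time that one of their $H^s$ norms reaches $R'$. The difference estimate in [1, §6.2], which uses only (HQ) and the Lipschitz part of (Hh), states that
$$\mathbb E\|(u-u')(t\wedge S)\|_r^2\le C(t',t,R')\|u_0-u_0'\|_r^2 .$$
By (6), $\mathbb P(S\le t)\to0$ as $R'\to\infty$, uniformly for data in $\mathfrak B_R$. So if $\varphi$ is bounded and Lipschitz on $H^r$, then $\mathscr P_{t',t}\varphi$ is $H^r$-continuous on every $\mathfrak B_R$.

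We now average backwards in time, as in [1, §6.3]. Let $u(t;t')$ be the solution with zero data at time $t'$. For integers $i\ge0$ and $l\ge1$, set
$$\nu_{i,l}=\frac1l\sum_{j=i+1}^{i+l}\operatorname{Law}u(-i;-j).$$
Theorem A gives $\nu_{i,l}(\mathfrak B_R^c)\le C/\log(1+R^2)$. Along a diagonal subsequence in $l$, we therefore have $\nu_{i,l}\to\nu_i$ weakly on $H^r$ for all $i$. The limits satisfy the same tail bound, so they are carried by $H^s$.

If $\psi$ is bounded and $H^r$-continuous on each $\mathfrak B_R$, then $\int\psi\,d\nu_{i,l}\to\int\psi\,d\nu_i$. Indeed, replace $\psi$ by a Tietze extension of $\psi|_{\mathfrak B_R}$ and use the tail bound.

For $i<i'$, the measures $\mathscr P^*_{-i',-i}\nu_{i',l}$ and $\nu_{i,l}$ differ by at most $2(i'-i)/l$ in total variation. Testing with bounded Lipschitz $\varphi$ gives $\mathscr P^*_{-i',-i}\nu_{i'}=\nu_i$. Thus $\mu_t=\mathscr P^*_{-i,t}\nu_i$ is independent of $i\ge-t$ and has the required property. ∎

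## 4. Profiles and a trapping lemma

From now on, $\gamma=2\theta<1/2$. Fix an even integer $n\ge2$ such that
$$\beta=2+\tfrac1n\quad\text{satisfies}\quad\beta\gamma<1 .$$
The choice $n=2$ is allowed exactly when $\theta<1/5$. Put
$$N=n+1,\qquad\mu=\tfrac12\min\{1-\beta\gamma,\tfrac1n\},\qquad If(X)=\int_0^Xf .$$

### 4.1 The profile

Define $\bar W$ parametrically by
$$\bar W=\frac2{1+y^n},\qquad X=\int_0^y(1+t^n)^2dt .$$
Then $I\bar W=2y+\frac{2}{n+1}y^{n+1}$ and $\beta X-I\bar W=\frac yn(1+y^n)^2$. Hence $(\beta X-I\bar W)\partial_X=\frac yn\partial_y$, and
$$\bar W+(\beta X-I\bar W)\bar W'=\tfrac12\bar W^2.\tag{7}$$
Moreover,
$$0<\bar W\le2,\qquad\bar W=2-2X^n+O(X^{2n}),\qquad|\bar W^{(j)}|\le C_j\langle X\rangle^{-1/\beta-j}.\tag{8}$$
The last bound holds because $|X|\asymp|y|^{2n+1}$ at infinity, and $\partial_X=(1+y^n)^{-2}\partial_y$ lowers the degree of a rational function by at least $2n+1$.

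Fix $\chi\in C_c^\infty((-2,2);[0,1])$ with $\chi=1$ on $[-1,1]$. For small $\delta>0$, $\ell\in[\frac12,2]$ and $\sigma\ge0$, set
$$\eta=\delta^\mu \mathrm e^{-\mu\sigma},\qquad L=\ell\delta^\beta \mathrm e^{-\beta\sigma},\qquad\widehat W(\sigma,X)=\chi(LX)\bar W(X)\quad(X\in\Omega_\sigma).$$
If $\mathbb K=\mathbb R$, then $\Omega_\sigma=\mathbb R$. If $\mathbb K=\mathbb T$, then $\Omega_\sigma=\{|LX|\le\pi\}$ and $\widehat W$ is extended periodically. On $\Omega_\sigma$, the function $\widehat W$ satisfies the derivative bounds in (8), uniformly in $L\le1$. We write
$$|f|_j=\max_{i\le j}\sup_{\Omega_\sigma}|\partial_X^if| .$$

For a bounded kernel $\kappa$, define
$$D_\kappa f(X)=\int_{\mathbb R}\frac{f(X)-f(X+Z)}{|Z|^{1+\gamma}}\,\kappa(X,Z)\,dZ .$$
The operator $\Lambda^\gamma$ corresponds to a constant kernel $c_\gamma>0$, also on periodic functions. Since $0<\gamma<1$,
$$\|D_\kappa f\|_\infty\le C\|\kappa\|_\infty\|f\|_{W^{1,\infty}},\qquad\partial_XD_\kappa f=D_\kappa f'+D_{\partial_X\kappa}f.\tag{9}$$
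If $\kappa\ge0$ and $f\le\tilde f$ with equality at $X_0$, then $D_\kappa f(X_0)\ge D_\kappa\tilde f(X_0)$.

### 4.2 The perturbation equation

Let $q(\sigma,X)$, $0\le\sigma\le\sigma_1$, be smooth in $X$, with each $q_j=\partial_X^jq$ of class $C^1$ in $(\sigma,X)$. On $\mathbb T$, assume that $q$ has period $2\pi/L$. On $\mathbb R$, assume that $q_0,\dots,q_N$ vanish at infinity, uniformly in $\sigma$. Suppose that on $\Omega_\sigma$,
$$
\begin{gathered}
q_\sigma+Vq_X+D_\kappa q+(1-\widehat W)q=\widehat W_X\,Iq+f_2,\\
V(\sigma,0)=0,\qquad V_X=\beta-\widehat W+f_1,
\end{gathered}\tag{10}
$$
where $\kappa\ge0$. Suppose also that, at each time when $|q|_N\le1$,
$$
\max_{i\le N}\|\partial_X^i\kappa\|_\infty\le C_0\eta^2,\quad|f_1|_N\le C_0(\eta^2+|q|_N),\quad|f_2|_N\le C_0(\eta^2+|q|_N^2).\tag{11}
$$

Differentiating (10) $j\le N$ times gives
$$
\begin{aligned}
\partial_\sigma q_j+V\partial_Xq_j+D_\kappa q_j&+\big(1+j\beta-(j+1)\widehat W\big)q_j\\
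&=\widehat W^{(j+1)}Iq+\sum_{i<j}c_{ji}\widehat W^{(j-i)}q_i+R_j .
\end{aligned}\tag{12}
$$
The $c_{ji}$ are combinatorial constants, and
$$R_j=\partial_X^jf_2-\sum_{i=1}^j\binom ji(\partial_X^{i-1}f_1)q_{j-i+1}-\sum_{i<j}\binom jiD_{\partial_X^{j-i}\kappa}q_i .$$
By (9) and (11), $|R_j|\le C(\eta^2+|q|_N^2)$ whenever $|q|_N\le1$.

Put $a_j=q_j(\sigma,0)$ and $c_*=c_{n0}\bar W^{(n)}(0)$, and define
$$z=(a_0,\dots,a_{n-1},\,a_n-c_*a_0)\in\mathbb R^{n+1},\qquad\zeta_0=\frac1{8(1+|c_*|)}.$$

**Lemma 2.** Fix $C_0$ and $\zeta\in(0,\zeta_0]$. The following holds for all sufficiently small $\delta$, independently of $\sigma_1$. If $|q(0)|_N\le\delta^\mu/2$ and $|z|\le\zeta\eta$ on $[0,\sigma_1]$, then on this interval:

1. $|q|_N\le C\eta$, with $C$ depending only on $n$ and $\chi$;
2. $\frac d{d\sigma}(|z|^2/\eta^2)>0$ whenever $|z|=\zeta\eta$.

*Proof.* Set $H_j=|X\widehat W^{(j+1)}|+\sum_{i<j}|c_{ji}\widehat W^{(j-i)}|$. Choose $B\ge1$, depending only on $n$ and $\chi$, such that
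$$(j+1)\widehat W+H_j\le B\langle X\rangle^{-1/\beta}\quad\text{on }\Omega_\sigma,\qquad j\le N.$$
Let $K_j=1$ for $j\le n$, and $K_N=4nB$. Let $r=1/(2K_N)$ and $R=(4B)^\beta$. Define the bounded Lipschitz weight
$$
\omega(X)=\begin{cases}1,&|X|\le r,\\(|X|/r)^{2nB},&r\le|X|\le R,\\(R/r)^{2nB},&|X|\ge R.\end{cases}
$$
We claim that $|q_j|<K_j\eta\omega$ on $\mathbb R$ for all $j\le N$. This holds at $\sigma=0$, and it implies assertion 1.

Suppose the claim fails. By decay or periodicity, there are a first time $\sigma>0$, an index $j$, a point $X_0$ and a sign such that $\pm q_j(\sigma,X_0)=K_j\eta\omega(X_0)$. Since $\omega$ is nondecreasing in $|X|$, we may take $X_0\in\Omega_\sigma$.

At this time $|q|_N\le C\eta\le1$, so $|R_j|\le C\eta^2$. Also, for small $\delta$,
$$V/X\ge\beta-2-C\eta\ge\tfrac1{2n}\quad\text{on }\Omega_\sigma\setminus\{0\}.$$

If $|X|\le r$ and $j\le n$, Taylor's formula and $|a_i|\le\eta/8$ give
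$$|q_j|\le\tfrac{\mathrm e}8\eta+K_Nr\eta<\eta .$$
Therefore $|X_0|>r$ or $j=N$.

Write $b=K_j\eta\omega(X_0)\ge\eta$. At the touching point,
$$
\pm\partial_\sigma q_j\ge-\mu b,\qquad\pm V\partial_Xq_j\ge B\,b\,\mathbf 1_{\{r<|X_0|\le R\}},\qquad\pm D_\kappa q_j\ge K_j\eta D_\kappa\omega\ge-C\eta^3 .
$$
For the second inequality, compare one-sided derivatives from the side of the origin. This also covers the corners of $\omega$.

We have $|Iq|\le|X|\eta\omega$ and $|q_i|\le\eta\omega$ for $i\le n$. So the first two terms on the right of (12) are together at most $H_j\eta\omega$ in modulus. Dividing (12) by $b$ yields
$$
1+j\beta-\mu+B\mathbf 1_{\{r<|X_0|\le R\}}-(j+1)\widehat W(X_0)-\frac{H_j(X_0)}{K_j}\le C\eta .
$$
If $|X_0|>r$, the left side is at least $1-\mu-\frac14\ge\frac12$. If $j=N$, then $1+N\beta-2(N+1)=\frac1n$, so the left side is at least
$$\tfrac1n-\tfrac1{2n}-\tfrac1{4n}=\tfrac1{4n}.$$
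Both cases are impossible for small $\delta$. This proves the claim.

For assertion 2, evaluate (12) at $X=0$ for $j\le n$. There $V=Iq=0$, $\widehat W=2$, and $\widehat W^{(i)}=0$ for $1\le i<n$. Also $D_\kappa q_j=O(\eta^3)$, because $j+1\le N$. Thus
$$a_j'=(1-\tfrac jn)a_j+c_*a_0\mathbf 1_{\{j=n\}}+O(\eta^2).$$
It follows that $z_j'=(1-\frac jn)z_j+O(\eta^2)$ for $0\le j\le n$. All the coefficients $1-j/n$ are nonnegative. When $|z|=\zeta\eta$, we therefore get
$$\frac d{d\sigma}\frac{|z|^2}{\eta^2}\ge2\mu\zeta^2-C\zeta\eta>0 .\qquad∎$$

## 5. Reduction to the perturbation equation

This section is deterministic. It allows for a change of variables that will later absorb the damping and the noise.

A *frame* is a triple $(\xi,m,Y)$ of functions of $(t,y)\in[0,5\delta]\times\mathbb R$ with these properties:

- They are smooth in $y$, with jointly continuous $y$-derivatives, and equal $(y,1,0)$ at $t=0$.
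- On $\mathbb T$, the functions $\xi-y$, $m$ and $Y$ are periodic. On $\mathbb R$, $Y$ has compact support.
- For $t\le5\delta$,
$$\|\xi_y-1\|_{C^{N+3}}+\|m-1\|_{C^{N+3}}+\|Y\|_{C^{N+3}}\le\tfrac13.\tag{13}$$

Fix $M_0>0$. A *solution in the frame* is a function $u\in C([0,T^*);H^\infty)$, unbounded in $W^{1,\infty}$ if $T^*<\infty$, such that for $t<\min\{T^*,5\delta\}$ we have $\|u\|_1\le M_0$ and
$$
v_t=-m^{-1}\,G\circ\xi,\qquad\text{where}\quad v=\frac{u\circ\xi-Y}m,\quad G=\varepsilon\Lambda^\gamma u+uu_x+P_x.\tag{14}
$$

### 5.1 The slope equation

Set
$$\tilde u=u\circ\xi,\quad w=-v_y,\quad U=\frac{\tilde u}{\xi_y},\quad g=\frac m{\xi_y}\in[\tfrac12,2],\quad\rho=\frac{m_yv+Y_y}{\xi_y}.$$
Then
$$u_x\circ\xi=\rho-gw,\qquad U_y=\rho_1-gw,\qquad\text{where }\rho_1=\rho+(1/\xi_y)_y\tilde u .$$
A change of variables in the integral gives $(\Lambda^\gamma f)\circ\xi=D_{\kappa_0}(f\circ\xi)$, with
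$$\kappa_0(y,Z)=c_\gamma\,\xi_y(y+Z)\Big(\int_0^1\xi_y(y+rZ)\,dr\Big)^{-1-\gamma}.$$
Put $\kappa_1(y,Z)=\varepsilon\kappa_0(y,Z)g(y+Z)/g(y)$. Both kernels are nonnegative and have bounded $y$-derivatives up to order $N$. Moreover,
$$\varepsilon g^{-1}D_{\kappa_0}(gw)=D_{\kappa_1}w+\varepsilon wg^{-1}D_{\kappa_0}g .$$

Differentiating (14) gives $w_t=(1/m)_y\,G\circ\xi+g^{-1}G_x\circ\xi$, where
$$G_x=\varepsilon\Lambda^\gamma u_x+uu_{xx}+\tfrac12u_x^2+P-u^2 .$$
Substituting the preceding identities, we obtain
$$w_t+Uw_y+D_{\kappa_1}w=\tfrac12gw^2+\mathcal R,\tag{15}$$
where
$$
\begin{aligned}
\mathcal R={}&(1/m)_y\big[\varepsilon D_{\kappa_0}\tilde u+\tilde u(\rho-gw)+P_x\circ\xi\big]\\
&+g^{-1}\big[\varepsilon D_{\kappa_0}\rho-\varepsilon wD_{\kappa_0}g+U(\rho_y-g_yw)-gw\rho+\tfrac12\rho^2+P\circ\xi-\tilde u^2\big].
\end{aligned}
$$
In the trivial frame $(y,1,0)$, this is simply $\mathcal R=P-u^2$.

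### 5.2 Self-similar variables

Take parameters $p,\ell\in[\frac12,2]$ and $|d|\le1$. Let $y_0$ solve $y_0'=U(t,y_0)$ with $y_0(0)=\delta^\beta d$. Set
$$g_0(t)=g(t,y_0(t)),\qquad\tau=p\delta-\int_0^tg_0\,dt' .$$
While $\tau>0$, which forces $t<4\delta$, define
$$\sigma=\log\frac{p\delta}\tau,\qquad X=\frac{y-y_0(t)}L,\qquad W=\tau w,\qquad q=W-\widehat W .$$
Note that
$$L\asymp\tau^\beta,\qquad\tau+\tau L^{-\gamma}\le C\eta^2.\tag{16}$$
The second estimate is where $\beta\gamma<1$ enters.

**Lemma 3.** The function $q$ satisfies the assumptions of Section 4.2, with $C_0$ depending only on $n,\chi,\gamma,\varepsilon$ and $M_0$.

*Proof.* The regularity, and the decay or periodicity, follow from the definitions. Put $\hat g=g/g_0$. Multiplying (15) by $\tau^2/g_0$ gives
$$W_\sigma+W+VW_X+D_\kappa W=\tfrac12\hat gW^2+\tau^2\mathcal R/g_0,$$
where
$$V=\beta X+\frac{\tau\,(U-y_0')}{g_0L},\qquad\kappa(X,Z)=\frac{\tau L^{-\gamma}}{g_0}\kappa_1(y_0+LX,LZ).$$
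By (16), the kernel satisfies (11). Also $V(\sigma,0)=0$ and
$$V_X=\beta-W+e,\qquad e=(1-\hat g)W+\tau\rho_1/g_0 .$$
Hence (10) holds with
$$
\begin{aligned}
f_1&=-\hat gq+(1-\hat g)\widehat W+\tau\rho_1/g_0,\\
f_2&=\tfrac12\hat gq^2+\tfrac12(\hat g-1)\widehat W(\widehat W+2q)-\widehat W_XIe-\mathcal E-D_\kappa\widehat W+\tau^2\mathcal R/g_0,\\
\mathcal E&=\widehat W_\sigma+\widehat W+(\beta X-I\widehat W)\widehat W_X-\tfrac12\widehat W^2 .
\end{aligned}
$$
Assume $|q|_N\le1$, so that $|w|_N\le C/\tau$. We estimate the terms in turn, with all norms $|\cdot|_j$ taken in the variable $X$.

*The remainder $\mathcal R$.* Since $\partial_X=L\partial_y$, the coefficients coming from the frame are controlled by (13). The $H^1$ bound controls $\|v\|_\infty$, and $v_X=-Lw$. Thus
$$|v|_{N+1}+|\tilde u|_{N+1}+|\rho|_{N+1}+|\rho_1|_{N+1}\le C,\qquad|\rho_y|_N\le C/\tau .$$
By (9) and scaling, $|D_{\kappa_0}\tilde u|_N+|D_{\kappa_0}\rho|_N\le CL^{-\gamma}\le C/\tau$. Applying (9) in the variable $y$ gives $|D_{\kappa_0}g|_N\le C$.

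The Green function of $1-\partial_x^2$ and its derivative are bounded, so $\|P\|_\infty+\|P_x\|_\infty\le CM_0^2$. Furthermore,
$$\partial_X(P\circ\xi)=L\xi_y\,P_x\circ\xi,\qquad\partial_X(P_x\circ\xi)=L\xi_y\big(P\circ\xi-\tilde u^2-\tfrac12(\rho-gw)^2\big).$$
Since $L/\tau^2\le C$, induction gives $|P\circ\xi|_N+|P_x\circ\xi|_N\le C$. Altogether, $|\tau^2\mathcal R|_N\le C\tau$.

*The variable coefficient.* For $i\le N$, we have $|\partial_X^i(\hat g-1)|\le CL\langle X\rangle$, and hence $|\partial_X^ie|\le C(L\langle X\rangle+\tau)$. On the support of $\widehat W$ in $\Omega_\sigma$, we have $|LX|\le2$, so
$$L\langle X\rangle^{1-1/\beta}\le CL^{1/\beta}\le C\tau .$$
Together with (8), this gives $|(\hat g-1)\widehat W|_N+|\widehat W_XIe|_N\le C\tau$.

*The profile errors.* By (7), $\mathcal E$ is supported in $1\le|LX|\le2$. There each of its terms, with its derivatives, is $O(|X|^{-1/\beta})=O(\tau)$. Finally, $|D_\kappa\widehat W|_N\le C\eta^2$ by (9).

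These estimates and (16) prove (11). ∎

## 6. Wave breaking

### 6.1 Initial data and shooting

For $1\le j\le n-2$, let $\psi_j(X)=\chi(X)X^{j+1}/(j+1)!$. For $b\in\mathbb R^{n-2}$ with $|b|\le1$, define
$$
u_0^{\delta,b}(x)=-\delta^{\beta-1}\Big[\chi(x)\,(I\bar W)(x/\delta^\beta)+\sum_{j=1}^{n-2}b_j\psi_j(x/\delta^\beta)\Big],\tag{17}
$$
extended periodically on $\mathbb T$. These data are smooth and supported in $[-2,2]$, and their derivatives are bounded by $C|x|^{-1/\beta}$. Since $\beta>2$, they are bounded in $H^1$, uniformly in $\delta$ and $b$. When $n=2$ there is no parameter $b$, and we write $u_0^\delta$.

**Proposition 4.** Let $\delta$ be sufficiently small, depending only on $n,\chi,\gamma,\varepsilon$ and $M_0$. Fix a frame. Suppose that for each $|b|\le1$ there is a solution $u^b$ in this frame with datum (17). Suppose that its lifespan is lower semicontinuous in $b$, and that $u^b$ depends continuously on $b$ in $H^\infty$, locally uniformly in time. Then some $u^b$ breaks at a time $T^*\le4\delta$.

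*Proof.* **Step 1: parametrizing $z(0)$.** Let $\mathbf p=(p,\ell,d,b)\in\mathbb R^{n+1}$ be near $\mathbf p_*=(1,1,0,0)$. Rescale $u^b$ using $(p,\ell,d)$, as in Section 5.2. For $|LX|\le\frac12$, the initial perturbation $q(0,X)$ equals
$$\Theta_{\mathbf p}(X)=p\Big[\bar W+\sum_jb_j\psi_j'\Big](d+\ell X)-\bar W(X).$$
On the rest of $\Omega_0$, both $W(0,\cdot)$ and $\widehat W(0,\cdot)$ are $O(\delta)$ in $C^N$, by (8). Also by (8), $|\Theta_{\mathbf p}|_N\le C|\mathbf p-\mathbf p_*|$.

The derivatives of $\Theta_{\mathbf p}$ in $p,\ell,d,b_j$ at $\mathbf p_*$ are $\bar W$, $X\bar W'$, $\bar W'$ and $\psi_j'$. Their Taylor polynomials of degree $n$ are
$$2-2X^n,\qquad-2nX^n,\qquad-2nX^{n-1},\qquad X^j/j!\quad(1\le j\le n-2).$$
These form a basis of the polynomials of degree at most $n$. So the map $\mathbf p\mapsto z(0)$, which does not depend on $\delta$, is a local diffeomorphism sending $\mathbf p_*$ to $0$.

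We can therefore prescribe any small value $z(0)=z^0$, and then
$$|q(0)|_N\le C_1(|z^0|+\delta).$$
Take $\zeta=\min\{\zeta_0,1/(4C_1)\}$ and $\mathbb B=\{|z^0|\le\zeta\delta^\mu\}$. For small $\delta$, every $z^0\in\mathbb B$ gives $|q(0)|_N\le\delta^\mu/2$.

**Step 2: shooting.** Let $\sigma_*(z^0)$ be the supremum of those $\sigma_1$ for which $q$ is defined and $|z|\le\zeta\eta$ on $[0,\sigma_1]$. Lemmas 2 and 3 give $|q|_N\le C\eta$ on each such interval.

Suppose $\sigma_*<\infty$. Then $\tau$ stays bounded below, so $u$ stays bounded in $W^{1,\infty}$. Hence $q$ is defined beyond $\sigma_*$, and $|z(\sigma_*)|=\zeta\eta(\sigma_*)$. By assertion 2 of Lemma 2, $|z|<\zeta\eta$ on $[0,\sigma_*)$ and $|z|>\zeta\eta$ immediately after $\sigma_*$. Continuous dependence now shows that $\sigma_*$ is continuous at $z^0$. The same assertion gives $\sigma_*=0$ on $\partial\mathbb B$.

If $\sigma_*$ were finite on all of $\mathbb B$, the map $z^0\mapsto \mathrm e^{\mu\sigma_*}z(\sigma_*)$ would be a continuous retraction of $\mathbb B$ onto $\partial\mathbb B$. This contradicts Brouwer's theorem. So $\sigma_*=\infty$ for some $z^0$.

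**Step 3: breaking.** For this $z^0$, the solution exists on an interval $[0,t_1)$ with $t_1\le4\delta$, and $\tau\to0$ as $t\uparrow t_1$. By the estimates in Lemma 3, uniformly in space,
$$u_x\circ\xi=\rho-gw=-\frac{g_0}\tau\big(\widehat W+O(\eta)\big).$$
Since $\max\widehat W=2$, we have $T^*=t_1$.

The speed $y_0'$ is bounded, so $g_0$ has a positive limit at $T^*$. As $\tau=\int_t^{T^*}g_0$, it follows that $g_0(T^*-t)/\tau\to1$. Hence $(T^*-t)\inf u_x\to-2$. The $H^1$ bound holds by assumption. ∎

### 6.2 Proof of Theorem C

First take zero noise. Use the frame
$$\xi=y,\qquad m=\exp\Big(-\int_0^t\lambda\Big),\qquad Y=0 .$$
It satisfies (13) for small $\delta$. By (F1), the data (17) give maximal $H^\infty$ solutions, and these satisfy (14). Their $H^1$ norms do not increase, by (F2), so $M_0$ can be chosen independently of $\delta$ and $b$.

Diffusion and damping have a favourable sign in every $H^k$. The usual energy estimates therefore hold for solutions $u,u'$ and integers $k\ge2$:
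$$\frac d{dt}\|u\|_k\le C_k\|u\|_{W^{1,\infty}}\|u\|_k,\qquad\frac d{dt}\|u-u'\|_k\le C_k\big(\|u\|_{k+1}+\|u'\|_{k+1}\big)\|u-u'\|_k .$$
Work on a compact interval of existence of $u$. As long as $\|u-u'\|_2\le1$, the first estimate bounds every Sobolev norm of $u'$. The second then keeps the difference small if the data are close. This gives lower semicontinuity of the lifespan and continuous dependence.

Proposition 4 now gives a solution $u$ that breaks by time $4\delta$. If $Q_k=\mathsf b_k\partial_x$, then $u\big(t,x+\sum_k\mathsf b_kB_k(t)\big)$ solves (1) with the same datum and breaks at the same time. ∎

### 6.3 Proof of Theorem D

The noise satisfies (HQ) and (Hh). Take $n=2$, and let $u\in C([0,T^*);H^\infty)$ be the solution with datum $u_0^\delta$. Starting from $(y,1,0)$, solve
$$
\begin{aligned}
d\xi&=-\sum_k\alpha_k(\xi)\circ dB_k,\\
dm&=-\lambda m\,dt+\sum_k\tilde\alpha_k(\xi)m\circ dB_k+\sum_k\phi_k(\xi)m\,d\tilde B_k,\\
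dY&=-\lambda Y\,dt+\sum_k\tilde\alpha_k(\xi)Y\circ dB_k+\sum_k\big(\phi_k(\xi)Y+\tilde\phi_k(\xi)\big)d\tilde B_k .
\end{aligned}
$$
These processes have versions that are smooth in $y$, with jointly continuous derivatives and $m>0$ [8, Chapter 4].

On $\mathbb T$, they have the required periodicity. On $\mathbb R$, take $t\le1$ and $|y|$ beyond a finite random radius. Then $\xi$ stays in a region where all coefficients are constant and $\tilde\phi_k=0$. So on each of these two half-lines, $\xi_y=1$, $m$ is independent of $y$, and $Y=0$.

In both cases, the left side of (13) is almost surely continuous in $t$ and vanishes at $t=0$. Thus $(\xi,m,Y)$ is a frame on $[0,5\delta]$ with probability tending to one as $\delta\to0$.

Apply the Itô–Wentzell formula [8, §3.3] to $u\circ\xi$. The transport noise cancels, and $\xi$ has no covariation with the $\tilde B_k$. Hence $u\circ\xi-Y$ solves the same linear equation as $m$, with the additional drift $-G\circ\xi$. Variation of constants gives (14).

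By (2), for a suitable $C$ the process $\mathrm e^{-Ct}(1+\|u\|_1^2)$ is a nonnegative local supermartingale on $[0,T^*)$. The data are bounded in $H^1$, so the maximal inequality gives
$$\mathbb P\Big(\sup_{t<T^*\wedge1}\|u\|_1>M_0\Big)\le C/M_0^2,$$
uniformly in $\delta$.

Fix $M_0$. With probability at least $1-C/M_0^2-o(1)$, the path $u$ is a solution in a frame. Since $n=2$, there is no parameter $b$: the shooting argument varies only the coordinates $(p,\ell,d)$ and leaves the solution unchanged. Proposition 4 therefore applies to each such path and shows that it breaks by time $4\delta$. Let $\delta\to0$ and then $M_0\to\infty$. ∎
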